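\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{palatino,geometry,enumitem}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ls}{\mathcal{L}}
\title{Which Conservative Oscillations Survive Damping in Lotka--Volterra
Systems? An Energy Balance Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent A Lotka--Volterra system with a Volterra--Lyapunov semi-stable
matrix is a conservative system plus a damping that may vanish in some
directions. It has been conjectured that a linearly stable positive
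equilibrium of such a system is always globally stable. Here we show that the
conjecture is true for up to four species and false for five or more. The
proof follows the conservative orbits on which the damping does no work down
to their lowest energy, where they must obey algebraic relations. We find an
explicit five-species orbit of this kind. We also prove that, in each
dimension, counterexamples are confined to finitely many resonances of the
equilibrium. Finally, we establish the companion conjecture on prey--predator
chains for up to ten species, and for chains of any length away from these
resonances.
\end{abstract}

\section{Introduction}
Volterra's energy function \cite{Volterra} is the main tool for proving that
interacting populations converge to a coexistence equilibrium. If a positive
diagonal multiple of the interaction matrix has a negative definite symmetric
part, the energy decreases strictly and the equilibrium is globally stable
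\cite{Goh,HS}. The hypothesis fails as soon as one species lacks
self-limitation, which is common in prey--predator models. The symmetric part
is then at best semidefinite, and the matrix is called Volterra--Lyapunov
semi-stable. Solutions approach an invariant set on which no energy is lost
\cite{LaSalle}, and the difficulty is to determine that set.

One line of work reads the answer from the interaction graph. Redheffer and
his collaborators developed reduction rules that force species to
equilibrium one after another \cite{RZ,RW}. Lu and Takeuchi \cite{LT} proved
that qualitative stability of the matrix implies global stability. Duarte,
Fernandes and Oliva \cite{DFO} showed that, for stably dissipative matrices,
the dynamics left over by the reduction is Hamiltonian. These methods do not
decide whether the remaining dynamics is trivial when the answer depends on
the values of the coefficients.

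A second line of work differentiates the no-loss conditions repeatedly and
eliminates variables. Prey--predator chains with at most four species are
covered by \cite{RZ}, and some longer chains have been treated by computer
algebra \cite{Lu}. Such computations have to be repeated for each dimension.
Other sufficient conditions for global attraction can be found in
\cite{Karafyllis}.

The expected general answer is that the linearisation decides. It is recorded
in two conjectures in the recent paper of Du, Lu, Xu and Yang \cite{Du}.
\begin{conjecture}\label{c1}
If the interaction matrix is Volterra--Lyapunov semi-stable and the Jacobian
at a positive equilibrium is stable, then this equilibrium is globally stable.
\end{conjecture}
\begin{conjecture}\label{c2}
For a prey--predator chain of any length, a locally asymptotically stable
positive equilibrium is globally stable.
\end{conjecture}
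Both concern one given equilibrium. They differ from the conjecture of
Hofbauer and Sigmund \cite{HS}, which assumes linear stability for every
position of the equilibrium and is not addressed here.

In this paper, we settle Conjecture \ref{c1} in every dimension. Our
point of view resembles that in the work of Cenedese and Haller \cite{CH} on mechanical
vibrations. They regard a damped system as a perturbation of a conservative
limit, which need not be integrable, and follow the work done by the
perturbation along families of conservative orbits. Only zeros of this
Melnikov function can produce periodic responses, and degenerate zeros can
produce isolated ones. In our setting the work has one sign, so all its zeros
are degenerate and the persistence theorems of \cite{CH} are replaced by an
exact criterion. We then descend in energy through the orbits of zero work.
Either the descent reaches the equilibrium, which cannot then be
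asymptotically stable, or it stops. Where it stops, the linear and the
logarithmic parts of the energy are conserved separately. This last step uses
the residue argument familiar from Liouville's theory of elementary integrals
\cite{Rosenlicht,Ax}.

We first state the general results, then apply them to chains. There we prove
Conjecture \ref{c2} for up to ten species, and for any number of species
outside a finite set of resonances. We know of no earlier result of either
kind. Finally, we construct the five-species counterexample to Conjecture
\ref{c1}.

\section{Setup}
We consider the system
\begin{equation}\label{eq:lv}
\dot x_i=x_i\,(Ay)_i,\qquad y=x-x^*,\qquad i=1,\dots,n,
\end{equation}
on the open positive orthant $\R^n_+$, with $x^*\in\R^n_+$. The equilibrium
$x^*$ is \emph{linearly stable} if all eigenvalues of
$J=\mathrm{diag}(x^*)A$ have negative real parts. It is \emph{globally
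stable} if it is stable and attracts every solution in $\R^n_+$.

We assume that $A$ is \emph{Volterra--Lyapunov semi-stable}: for some
$C=\mathrm{diag}(c_1,\dots,c_n)$ with $c_i>0$,
\begin{equation}\label{eq:split}
CA=S-N,\qquad S^\top=-S,\qquad N^\top=N\ge0 .
\end{equation}
The numbers $w_i=c_ix_i^*$ will be called the \emph{weights}. For a set $I$ of
indices, let
\[
H_I(x)=\sum_{i\in I}\Big(c_iy_i-w_i\log\frac{x_i}{x_i^*}\Big),
\qquad H=H_{\{1,\dots,n\}} .
\]
The energy $H$ is positive away from $x^*$, has compact sublevel sets in
$\R^n_+$, and satisfies
\begin{equation}\label{eq:balance}
\dot H=-y^\top Ny .
\end{equation}
The \emph{conservative limit} is system (\ref{eq:lv}) with $A$ replaced by
$C^{-1}S$. The linear counterpart of (\ref{eq:balance}) is
\begin{equation}\label{eq:lin}
Jv=\lambda v\quad\Longrightarrow\quad
\mathrm{Re}\,\lambda\;\sum_i\frac{c_i}{x_i^*}|v_i|^2=-\bar v^\top Nv .
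\end{equation}

The substitution $x\mapsto Cx$ replaces $A$ by $AC^{-1}$ and reduces us to
the \emph{normalised} case $C=\mathrm{Id}$, $x^*=w$. We also note that $A$ is
invertible whenever $x^*$ is asymptotically stable, since otherwise a line of
equilibria passes through $x^*$. In that case $x^*$ is the only equilibrium
in $\R^n_+$.

\section{Orbits of zero resistance and global stability}\label{sec:main}
In this section, we state the energy criterion for single orbits, then the
outcome of the descent through families of orbits, and then its consequences.

\subsection{Energy balance along a single orbit}
Multiply $N$ in (\ref{eq:split}) by a parameter $\varepsilon>0$. For a
$\tau$-periodic orbit of the conservative limit, the Melnikov function of
\cite{CH} equals $-R$, where
\[
R=\int_0^\tau y(t)^\top Ny(t)\,dt\ge0
\]
is the resistance of the orbit. If $R=0$, then $Ny(t)\equiv0$ and the orbit
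solves the damped system for every $\varepsilon$. Conversely, by
(\ref{eq:balance}), every periodic orbit of the damped system arises in this
way. The next definition extends this to orbits that need not be periodic.

\begin{definition}
A solution of (\ref{eq:lv}) is \emph{lossless} if $Ny(t)\equiv0$. The union of
all lossless orbits in $\R^n_+$ is denoted by $\Ls$.
\end{definition}

\begin{proposition}\label{prop:crit}
The set $\Ls$ is invariant, closed in $\R^n_+$ and semialgebraic, and it
contains the $\omega$-limit set of every solution. The equilibrium $x^*$ is
asymptotically stable if and only if it is isolated in $\Ls$, and globally
stable if and only if $\Ls=\{x^*\}$.
\end{proposition}
\begin{proof}
Solutions are analytic, so $\Ls$ is the common zero set in $\R^n_+$ of all
iterated Lie derivatives of $Ny$. These are polynomials in $(A,x^*,x)$ in the
normalised case. By Hilbert's basis theorem, finitely many of them suffice,
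and their number depends only on $n$. The statement on limit sets is
LaSalle's principle \cite{LaSalle}. On a lossless orbit other than $x^*$, the
energy is a positive constant, so that orbit does not tend to $x^*$. Applying
these facts in the sublevel sets of $H$ gives both equivalences.
\end{proof}

\subsection{Descent to the lowest lossless orbits}
We call $\nu\in\Z^I$ a \emph{resonance} of the index set $I$ if
$\sum_{i\in I}\nu_iw_i=0$. The following result is the basis of all our
positive statements.

\begin{theorem}\label{thm:descent}
Assume that $x^*$ is asymptotically stable but not globally stable. Let $I$
be an index set such that $H_I$ is constant on every lossless orbit, for
instance $I=\{1,\dots,n\}$. Then there is a nonempty compact invariant set
$\Sigma\subset\Ls$ without equilibria such that:
\begin{enumerate}[label=(\roman*)]
\item $\sum_{i\in I}c_iy_i=0$ on $\Sigma$;
\item if $m\in\Z^I$ is orthogonal to all resonances of $I$, then
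$\prod_{i\in I}x_i^{m_i}$ is constant on each orbit in $\Sigma$.
\end{enumerate}
\end{theorem}
We prove Theorem \ref{thm:descent} in Appendix \ref{app}. Note that
(\ref{eq:balance}) alone only keeps the sum of the linear and the logarithmic
terms of $H_I$ constant. Statement (i) is an additional conservation law,
which holds on the lowest lossless orbits.

\subsection{The range of validity of Conjecture \ref{c1}}
\begin{theorem}\label{thm:dim}
Conjecture \ref{c1} holds if and only if $n\le4$. More precisely:
\begin{enumerate}[label=(\roman*)]
\item for $n\le4$ and semi-stable $A$, an asymptotically stable equilibrium
$x^*$ is globally stable;
\item for each $n\ge5$ there is a semi-stable matrix $A$, with all entries
negative, and a linearly stable equilibrium $x^*$ such that (\ref{eq:lv}) has
a periodic orbit in $\R^n_+$ which attracts a nonempty open set.
\end{enumerate}
\end{theorem}

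Counterexamples nevertheless require a resonance from a finite list.

\begin{theorem}\label{thm:res}
For each $n$ there is a finite set $K_n\subset\Z^n\setminus\{0\}$ with the
following property. If $A$ satisfies (\ref{eq:split}), $x^*$ is
asymptotically stable and $\sum_ik_ic_ix_i^*\ne0$ for all $k\in K_n$, then
$x^*$ is globally stable.
\end{theorem}

Theorem \ref{thm:dim}(i) and Theorem \ref{thm:res} are proved in Appendix
\ref{app}, and Theorem \ref{thm:dim}(ii) in section \ref{sec:ex}.

\begin{remark}
No genericity is required of $A$. For every semi-stable matrix, local and
global asymptotic stability are equivalent for all $x^*$ outside finitely many
hyperplanes. Our proof gives no explicit bound on $K_n$.
\end{remark}

\section{Prey--predator chains}
System (\ref{eq:lv}) is a \emph{prey--predator chain} if
\[
a_{ij}=0\ \text{ for }|i-j|>1,\qquad a_{i,i+1}a_{i+1,i}<0,\qquad a_{ii}\le0 .
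\]
Either species of a link may be the predator. Choosing
$c_ia_{i,i+1}=-c_{i+1}a_{i+1,i}$ gives (\ref{eq:split}) with $N$ diagonal, so
Theorem \ref{thm:res} applies to chains of any length. The chain structure
gives more. A species is \emph{self-limited} if $a_{ii}<0$, and a \emph{run}
is a maximal set of consecutive species that are not self-limited.

\begin{theorem}\label{thm:chain}
An asymptotically stable equilibrium $x^*$ of a prey--predator chain is
globally stable in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item the weights of some run are linearly independent over $\mathbb{Q}$;
\item some run has at most four species;
\item $n\le10$.
\end{enumerate}
\end{theorem}
\begin{proof}
We normalise and set $y_0=y_{n+1}=0$. On a lossless solution, $y_k\equiv0$ for
each self-limited species, and
\begin{equation}\label{eq:chain}
\dot x_k/x_k=s_ky_{k+1}-s_{k-1}y_{k-1},\qquad s_1,\dots,s_{n-1}\ne0 .
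\end{equation}
If two consecutive functions among $y_0,\dots,y_{n+1}$ are constant, then
(\ref{eq:chain}) shows inductively that all are constant, and the solution is
$x^*$. In particular, the first species of a run is nonconstant on every
lossless orbit other than $x^*$.

Suppose that $x^*$ is not globally stable, and let $I$ be the run in (i) or
(ii). We relabel its species as $1,\dots,m$. The neighbours of the run have
$y=0$ on $\Ls$, so there
\begin{equation}\label{eq:flux}
\frac{d}{dt}H_{\{1,\dots,k\}}=s_ky_ky_{k+1}\quad(k<m),\qquad \dot H_I=0 .
\end{equation}
Theorem \ref{thm:descent} therefore provides a set $\Sigma$ for this $I$. In
case (i) the only resonance is zero. Hence $x_1$ is constant on the orbits in
$\Sigma$, a contradiction.

In case (ii), we have $y_1+\dots+y_m=0$ on $\Sigma$, which excludes $m=1$.
Let $S_I$ be the block of $S$ belonging to the run. Differentiating the
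relation and using skew-symmetry gives $b\cdot y=0$, where $b=S_I^\top w$. The
vector $b$ is nonzero because $b_1=-s_1w_2$. It is orthogonal to the positive
vector $w$, so it is not parallel to $(1,\dots,1)$. The functions
$y_1,\dots,y_m$ on $\Sigma$ thus span a space of dimension at most $m-2$.

Let $\mu$ be an invariant probability measure on $\Sigma$. Its support is
invariant, and linear relations among the $y_k$ in $L^2(\mu)$ hold at every
point of the support. By (\ref{eq:flux}), $y_k$ and $y_{k+1}$ are orthogonal in
$L^2(\mu)$. Neither $y_1$ nor $y_2$ is zero, since otherwise $x_1$ would be
constant on the orbits in the support. Consequently $m=4$, and $y_1,y_2$ form
an orthogonal basis of the span. It follows that
\[
y_3=\alpha y_1,\qquad y_4=-(1+\alpha)y_1-y_2 ,
\]
and the orthogonality of $y_3$ and $y_4$ gives $\alpha\in\{0,-1\}$.

If $\alpha=0$, then $x_3$ is constant and (\ref{eq:chain}) gives
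$s_3y_4=s_2y_2$. This contradicts $y_4=-y_1-y_2$. If $\alpha=-1$, then
$x_1+x_3$ is a positive constant and $y_4=-y_2$. On an orbit in the support,
\[
0=\dot x_1+\dot x_3=y_2\,\big(s_1x_1-(s_2+s_3)x_3\big).
\]
The analytic function $y_2(t)$ is not identically zero, so $x_1/x_3$ is
constant. Then $x_1$ is constant, again a contradiction. This proves (ii).

For (iii), some species is self-limited, since otherwise $H$ is conserved and
$x^*$ is not asymptotically stable. If an end species is self-limited, then
$\Ls=\{x^*\}$ by the first paragraph. Otherwise there are at least two runs,
with at most nine species in total, and (ii) applies.
\end{proof}

\section{Example}\label{sec:ex}
In this section, we prove Theorem \ref{thm:dim}(ii). For a parameter
$\sigma>3$, consider
\begin{equation}\label{eq:ex}
\begin{aligned}
\dot x_1&=x_1(\sigma-1-x_1-2x_4),\\
\dot x_2&=x_2(\sigma+1-x_2-2x_5),\\
\dot x_3&=x_3(\sigma+1-2x_2-x_3+2x_4),\\
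\dot x_4&=x_4(\sigma-1-2x_3-x_4-2x_5),\\
\dot x_5&=x_5(\sigma-x_1-x_3-x_5).
\end{aligned}
\end{equation}
Its matrix $A$ does not depend on $\sigma$, and it has the equilibrium
\[
x^*=\tfrac15\,(3\sigma+1,\;3\sigma+1,\;\sigma-3,\;\sigma-3,\;\sigma+2).
\]
With $C=\mathrm{diag}(1,1,1,1,2)$, we find
\begin{equation}\label{eq:form}
y^\top CAy=-(y_1+y_4+y_5)^2-(y_2+y_3+y_5)^2 ,
\end{equation}
so $A$ is semi-stable. Let $\sigma_0=(11+5\sqrt5)/2\approx11.09$ be the
positive root of $\sigma^2-11\sigma-1$.

\begin{proposition}\label{prop:ex}
For every $\sigma>\sigma_0$, the equilibrium $x^*$ of (\ref{eq:ex}) is linearly
stable, and the set
\[
\Gamma=\big\{(\sigma-q-pq,\ \sigma-p-pq,\ p,\ q,\ pq):\ p,q>0,\ \
pq(1+p)(1+q)=\sigma(pq-1)\big\}
\]
is a periodic orbit in $\R^5_+$. Every solution in $\R^5_+$ tends to $x^*$ or
to $\Gamma$. If $\sigma$ is close enough to $\sigma_0$, then $\Gamma$ attracts
a nonempty open set.
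\end{proposition}
For instance, $\sigma=13$ gives a counterexample to Conjecture \ref{c1} with
integer coefficients and $x^*=(8,8,2,2,3)$. The next three subsections prove
the proposition.

\subsection{The no-loss conditions and linear stability}
By (\ref{eq:form}), the damping vanishes exactly on the affine space
\[
x_1=\sigma-q-z,\qquad x_2=\sigma-p-z,\qquad (p,q,z)=(x_3,x_4,x_5).
\]
There the last three equations of (\ref{eq:ex}) read
\begin{equation}\label{eq:red}
\dot p=p(1-\sigma+p+2q+2z),\quad
\dot q=q(\sigma-1-2p-q-2z),\quad
\dot z=z(q-p),
\end{equation}
while $\dot x_1=x_1(z-q-1)$ and $\dot x_2=x_2(1+p-z)$. Expanding, we obtain
\begin{equation}\label{eq:T}
\begin{gathered}
\dot x_1+\dot x_4+\dot x_5=T,\qquad \dot x_2+\dot x_3+\dot x_5=-T,\\
T=(\sigma+1)z-\sigma-z^2-(p+q)z-2pq .
\end{gathered}
\end{equation}
Lossless solutions therefore correspond to the solutions of (\ref{eq:red})
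with $T\equiv0$ for which all five coordinates are positive. Along
(\ref{eq:red}),
\begin{equation}\label{eq:sum}
\frac{d}{dt}(pq)=(q-p)\,pq,\qquad
\frac{d}{dt}(p+q)=(q-p)(\sigma-1-p-q-2z),
\end{equation}
and hence
\begin{equation}\label{eq:key}
\dot T=2(q-p)(z-pq),\qquad \frac{d}{dt}(z-pq)=(q-p)(z-pq).
\end{equation}
At the equilibrium, $p^*=q^*$ and
\begin{equation}\label{eq:defect}
z^*-p^*q^*=-\tfrac1{25}(\sigma^2-11\sigma-1).
\end{equation}

By (\ref{eq:lin}), no eigenvalue of $J$ has positive real part. Suppose that
$Jv=\lambda v$ with $\mathrm{Re}\,\lambda=0$. Then $Nv=0$, so $v$ is determined
by $(v_3,v_4,v_5)$. Since $NJv=0$ as well, the linearisation of (\ref{eq:T})
gives $dT(v)=0$, where
\[
dT(v)=\tfrac15(\sigma+7)\,v_5-\tfrac15(3\sigma-4)(v_3+v_4).
\]
Linearising the first identity in (\ref{eq:key}), we find
\begin{equation}\label{eq:dT}
dT(Jv)=2(z^*-p^*q^*)(v_4-v_3).
\end{equation}
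The left-hand side is $\lambda\,dT(v)=0$. For $\sigma\ne\sigma_0$, we conclude
from (\ref{eq:defect}) that $v_3=v_4$. The linearisations of the first two
equations of (\ref{eq:red}) then give
$v_3+2v_4+2v_5=-2v_3-v_4-2v_5$, i.e., $v_5=-3v_3/2$. Thus
\[
0=dT(v)=-\tfrac12(3\sigma+1)v_3 ,
\]
and $v=0$. This proves linear stability for $\sigma\neq\sigma_0$. In
particular, $A$ is invertible.

\subsection{The lossless orbit}
By (\ref{eq:key}), the set $\{T=0,\ z=pq\}$ is invariant under (\ref{eq:red}).
For $p,q>0$ its equations are equivalent to
\begin{equation}\label{eq:curve}
z=pq,\qquad (1+p)(1+q)+\frac{\sigma}{z}=\sigma ,
\end{equation}
which define $\Gamma$. On this set $x_1=1+p+\sigma/z$ and $x_2=1+q+\sigma/z$
are positive.

Given $z=\zeta^2$ with $\zeta>0$, equation (\ref{eq:curve}) prescribes $p+q$.
Positive solutions $p,q$ exist exactly when this sum is at least $2\zeta$,
that is, when
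\[
\zeta>1,\qquad \frac{\zeta^2(\zeta+1)}{\zeta-1}\le\sigma .
\]
The function on the left tends to infinity at both ends of $(1,\infty)$. Its
only critical point is $\varphi=(1+\sqrt5)/2$, where its value is
$\varphi^5=\sigma_0$. For $\sigma>\sigma_0$, the admissible $\zeta$ thus fill a
compact interval. There are two points $(p,q)$ over each interior point and
one over each endpoint. Hence $\Gamma$ is an invariant topological circle. It
does not contain the unique equilibrium, by (\ref{eq:defect}), so it is a
periodic orbit.

Conversely, on any lossless solution (\ref{eq:key}) gives
$(q-p)(z-pq)\equiv0$, and by analyticity one factor vanishes identically. If
$p\equiv q$, the solution is constant by (\ref{eq:red}) and (\ref{eq:sum}).
Otherwise it lies on $\Gamma$. Therefore $\Ls=\{x^*\}\cup\Gamma$. Since limit
sets are connected, every solution tends to $x^*$ or to $\Gamma$.

\subsection{The basin of the periodic orbit}
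Let $\sigma=\sigma_0$ and $E=\{v\in\ker N:\ dT(v)=0\}$. By (\ref{eq:T}) and
(\ref{eq:dT}), this plane is invariant under $J$. By (\ref{eq:lin}) and the
invertibility of $A$, it carries a pair of nonzero imaginary eigenvalues. We
saw that every eigenvector with an imaginary eigenvalue lies in the
complexification of $E$. Such eigenvalues have no Jordan blocks, because the
quadratic part of $H$ keeps the linear flow bounded. The other three
eigenvalues therefore have negative real parts.

By the reduction theorem of Shoshitaishvili \cite[Chapter 5]{Kuznetsov}, the
family (\ref{eq:ex}) is, near $(x^*,\sigma_0)$, topologically equivalent to the
product of a planar family with a three-dimensional linear sink. As
$\sigma\downarrow\sigma_0$, the orbit $\Gamma$ shrinks to the equilibrium. It
then lies in the planar factor and surrounds $x^*$. Solutions starting near
$\Gamma$ remain in the domain of the equivalence, since $H$ does not increase.
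Those whose planar component starts outside $\Gamma$ cannot tend to $x^*$, so
they tend to $\Gamma$. They form a nonempty open set, and Proposition
\ref{prop:ex} is proved.

\subsection{Competitive systems with five or more species}
For $n\ge5$, put $c=(1,1,1,1,2,1,\dots,1)$ and $\mathbf 1=(1,\dots,1)$, and set
\[
\hat A=\big(A\oplus(-\mathrm{Id}_{n-5})\big)-3\,\mathbf 1c^\top,\qquad
\hat x^*=(x^*,1,\dots,1).
\]
All entries of $\hat A$ are negative, and
\[
y^\top\mathrm{diag}(c)\hat Ay=-(y_1+y_4+y_5)^2-(y_2+y_3+y_5)^2
-\sum_{j>5}y_j^2-3(c\cdot y)^2 .
\]
The number $c\cdot y$ is the sum of the other linear forms in this expression.
The form therefore vanishes exactly on $\ker N\times\{0\}$, and there $\hat A$
acts as $A\oplus0$. The new system thus has the same lossless orbits as
(\ref{eq:ex}), and the same eigenvectors with imaginary eigenvalues. The three
preceding subsections apply, with a sink of dimension $n-2$ in the last one.
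This proves Theorem \ref{thm:dim}(ii).

\begin{remark}
The example displays the relations predicted by Theorem \ref{thm:descent}. Its
weights satisfy $w_1=w_2$, $w_3=w_4$ and $w_5=w_1-w_3$. On $\Gamma$ we have
\[
x_1+x_2+x_3+x_4+2x_5=2\sigma,\qquad x_3x_4=x_5,\qquad x_1x_2x_5=\sigma^2 .
\]
Moreover, $\dot z^2=(z^2-(\sigma-1)z+\sigma)^2-4z^3$, so the populations are
elliptic functions of time. The system was found by placing their zeros and
poles at points that differ by fifths of a period. This ansatz is modelled on
the elliptic solutions of the periodic Toda and Volterra lattices \cite{KvM}.
\end{remark}

\section{Conclusion}
We have studied semi-stable Lotka--Volterra systems through the work done by
the damping along the orbits of their conservative limit. When local stability
fails to be global, the lowest orbits of zero work satisfy a linear
conservation law and monomial ones. These laws cannot be met with four or
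fewer species, nor in any dimension away from finitely many resonances. With
five species they can be met, and the resulting periodic orbit coexists with a
linearly stable equilibrium. Conjecture \ref{c1} is thereby decided for every
$n$.

Our result on Conjecture \ref{c2} is partial. It leaves open the chains with
at least eleven species in which every run has five or more species and
rationally dependent weights. By the proof of Theorem \ref{thm:chain}, a
counterexample would require a nonconstant solution of a conservative chain
along which $\sum_ic_ix_i$ is constant. We do not know whether such solutions
exist.

\appendix
\section{Proofs of the theorems in section \ref{sec:main}}\label{app}
Throughout this appendix, the system is normalised.

\subsection{Preparatory results}
We use two standard facts from \cite[Chapter 2]{BCR}. Sets defined by
first-order formulae with polynomial inequalities are semialgebraic. Every
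semialgebraic set is a finite disjoint union of connected Nash manifolds,
i.e., semialgebraic analytic submanifolds. Each tangent vector to a Nash
manifold is tangent to an analytic arc in it whose coordinates are algebraic
functions of the parameter.

\begin{proposition}\label{prop:min}
Let $B\subset\R^n_+$ be semialgebraic, and assume that $H_I$ attains its
minimum on $B$. Then the set $B'$ of minimisers is semialgebraic, and
$\ell=\sum_{i\in I}x_i$ takes finitely many values on $B'$. The same holds for
$\prod_{i\in I}x_i^{m_i}$ whenever $m\in\Z^I$ is orthogonal to all resonances
of $I$.
\end{proposition}
\begin{proof}
Partition $B$ into Nash manifolds. Although $H_I$ is transcendental, its
differential
\[
dH_I=d\ell-\sum_{i\in I}w_i\,\frac{dx_i}{x_i}
\]
has rational functions as coefficients. The critical set of the restriction of
$H_I$ to each manifold is therefore semialgebraic. Partition these critical
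sets into finitely many connected Nash manifolds, which we call pieces. On each
piece $dH_I$ vanishes, so $H_I$ is constant. Every minimiser is a critical
point on its own manifold. Hence $B'$ is a union of pieces and is
semialgebraic.

Take an arc with algebraic coordinates in one of these pieces. Its coordinates
extend to nonzero meromorphic functions on a compact connected Riemann surface
$X$. By analytic continuation,
\begin{equation}\label{eq:res}
d\ell=\sum_{i\in I}w_i\,\frac{dx_i}{x_i}\qquad\text{on }X .
\end{equation}
The right-hand side has at most simple poles, whereas a pole of $\ell$ would
give $d\ell$ a pole of order at least two. Thus $\ell$ is holomorphic on $X$,
hence constant, and both sides of (\ref{eq:res}) vanish.

For $a\in X$, let $\nu_i(a)\in\Z$ be the order of $x_i$ at $a$. Taking residues
in (\ref{eq:res}) shows that $\nu(a)$ is a resonance of $I$. The function
$\prod_{i\in I}x_i^{m_i}$ has order $m\cdot\nu(a)=0$ at every $a$, so it is
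constant too. Since the arc can have any tangent vector, both functions are
constant on each piece.
\end{proof}

\subsection{Proof of Theorem \ref{thm:descent}}
\begin{proof}
By Proposition \ref{prop:crit}, the set $\Ls\setminus\{x^*\}$ is nonempty,
invariant, semialgebraic and closed in $\R^n_+$. The energy $H$ is proper and
is conserved on this set. Its minimisers therefore form a nonempty compact
invariant set $\Sigma_1$, which is semialgebraic by Proposition
\ref{prop:min}. Let $\Sigma$ be the set of minimisers of $H_I$ on $\Sigma_1$.
It is again nonempty, compact and invariant. It contains no equilibrium,
because $A$ is invertible.

By Proposition \ref{prop:min}, the function $\ell$ and the monomials in (ii)
take finitely many values on $\Sigma$. By continuity they are constant on each
orbit. Finally, on such an orbit,
\[
\frac1t\int_0^ty(t')\,dt'=\frac1tA^{-1}\big(\log x(t)-\log x(0)\big)
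\longrightarrow0\qquad(t\to\infty),
\]
with the logarithm taken componentwise. The constant value of
$\sum_{i\in I}y_i$ is therefore zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dim}(i)}
\begin{proof}
Suppose that $x^*$ is not globally stable. Take an orbit in the set $\Sigma$ of
Theorem \ref{thm:descent}, with $I=\{1,\dots,n\}$, and let $Z$ be the linear
span of the vectors $y(t)$. Then
\[
Z\ne\{0\},\qquad Z\subset\ker N,\qquad Z\subset\mathbf 1^\perp .
\]
The vector field is not everywhere tangent to $x^*+Z$. Otherwise all points of
this space near $x^*$ would belong to $\Ls$, and $x^*$ would not be isolated in
$\Ls$.

Suppose first that $Z=\mathbf 1^\perp$. On $x^*+Z$ we have $Ay=Sy$, and so
\[
\sum_i\dot x_i=(w+y)^\top Sy=w^\top Sy .
\]
This linear function of $y$ vanishes on the orbit, hence on all of $Z$. The
field is then tangent to $x^*+Z$, which we have excluded. Since $n\le4$, it
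follows that $\dim Z\le2$.

The orbit cannot lie in a line, or in a branch of a hyperbola or a parabola.
Indeed, it would move monotonically along such a curve within the compact set
$\Sigma$, and would converge to an equilibrium in $\Sigma$. In particular
$\dim Z=2$. As the field is not everywhere tangent to $x^*+Z$, there is a
vector $\eta\perp Z$ such that
\[
Q(y)=\sum_i\eta_i(w_i+y_i)(Sy)_i
\]
is a nonzero polynomial on $Z$. It has degree at most two, vanishes on the
orbit, and satisfies $Q(0)=0$. An analytic curve in a union of two lines lies
in one of them, so the conic $\{Q=0\}$ must be an ellipse. The orbit does not
converge to a point, and hence covers the whole ellipse. But the ellipse
contains $y=0$, whereas $x^*\notin\Sigma$. This contradiction completes the
proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:res}}
\begin{proof}
Consider the pairs $(A,w)$ with $A+A^\top\le0$ and $w\in\R^n_+$ for which $w$
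is isolated in $\Ls$ and $\Ls\ne\{w\}$. By Proposition \ref{prop:crit}, these
are exactly the normalised systems whose equilibrium is asymptotically but not
globally stable. By the proof of that proposition, $\Ls$ is defined by
finitely many polynomials in $(A,w,x)$. These pairs therefore form a
semialgebraic set, and so does its projection $W$ to the $w$-coordinates.

Each $w\in W$ has a nonzero resonance. Otherwise Theorem
\ref{thm:descent}(ii) would make every $x_i$ constant on the orbits in
$\Sigma$, although $\Sigma$ contains no equilibrium. Thus $W$ is covered by the
countably many hyperplanes $k^\perp$ with $k\in\Z^n\setminus\{0\}$. Partition
$W$ into finitely many connected Nash manifolds. By Baire's theorem, each of
them has a nonempty open subset lying in one hyperplane $k^\perp$. By
analyticity, it lies entirely in that hyperplane. These finitely many vectors
$k$ form the set $K_n$.
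\end{proof}

\end{document}
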